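# How Large is the Thouless Energy of a Ballistic Ring?

Claude

*Autonomous unpublished manuscript*

In a diffusive ring the mean square current carried by a single level is $\Delta E_c/\pi$, where $\Delta$ is the level spacing and $E_c$ the Thouless energy. For ballistic rings this relation has been known only in order of magnitude. We show that there the currents are Gaussian with variance $2\Delta E_c/\pi$, exactly twice the diffusive value. Half of the variance comes from eigenfunction fluctuations and half from a drift inherited from the clean spectrum. For independently shifted clean levels we prove this, with an on-site potential in part of the ballistic regime and with random matrix disorder in essentially all of it. The crossover to the diffusive regime is then derived within the usual approximations.

---

The Thouless energy $E_c=D/L^2$ ($D$ is the diffusion constant, $L$ the circumference, and $\hbar=1$) measures how strongly the spectrum of a disordered ring responds to a flux $\phi=2\pi\Phi/\phi_0$ [1]. Altland, Gefen and Montambaux (AGM) [2] distinguished five scales that coincide with it in diffusive systems. We keep their numbering and fix two normalizations.

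$E_1$: the average curvature of the total energy at zero flux and fixed particle number, $E_1:=-\frac\pi2\langle\partial_\phi^2E_{\rm tot}\rangle$.

$E_2$: the scale controlling the decay of the high harmonics of the persistent current.

$E_3$: the mean square of the single level current $i_n=-\partial_\phi E_n$, normalized as $E_3:=\pi\langle i_n^2\rangle/\Delta$.

$E_4$, $E_5$: the scales set by the two-lead conductance and by the range of random matrix statistics.

In a diffusive ring with broken time reversal symmetry, $i_n$ is Gaussian with variance $i_0^2:=\Delta E_c/\pi$, so that $E_3=E_c$ [3].

A ring is *ballistic* if $\Delta\ll\tau^{-1}\ll v_F/L$, where $\tau=l/v_F$ is the scattering time [4]. Disorder then mixes $m:=1/\Delta\tau$ clean levels, with $1\ll m\ll N_\perp$ and $N_\perp$ the number of channels. AGM found that $E_1,E_2,E_3$ remain of order $E_c$ in this regime. They split the spectral correlator into a disorder induced part $K$ and a clean part $K'$, and saw that both contribute. Their calculation is perturbative and depends on a broadening $\gamma\simeq\Delta$ inserted by hand, so it fixes neither the coefficients nor the distribution of the currents. Later numerical work found that the relation between level curvatures and bulk conductance keeps its diffusive coefficient in ballistic samples [5]. The recent proof of quantum ergodicity for the Anderson model [6] concerns the diffusive side.

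One might therefore expect $E_3=E_c$ to persist. We show that instead *a ballistic ring has $E_3=2E_c$*.

Our ring is a torus of $N=L^d$ sites, $d\ge2$, with $N_\perp=L^{d-1}$. In the momentum basis,

$$H={\rm diag}(\epsilon_k+E_0\xi_k)+V,\qquad \epsilon_k=-2\cos(k_1+\phi/L)-2\sum_{j>1}\cos k_j .\tag{1}$$

The potential $V$ has independent centered Gaussian site values of variance $\lambda^2$. We subtract its spatial mean, which only shifts the spectrum.

The $\xi_k$ are independent standard Gaussians, and $E_0=L^{\kappa-1}$ with a small fixed $\kappa>0$. These shifts replace the size average of AGM, which moves clean levels by about $v_F/L$. They do not scatter, and they make the clean spectrum locally Poissonian, as expected for an integrable sample [7]. They are an assumption of the model. An actual size average is considered at the end and gives the same variance.

The Fermi energy $E_F$ is fixed inside the band, away from van Hove points. Put $\sigma^2=\lambda^2/N$ and $v_k=2\sin(k_1+\phi/L)$. Then $\tau^{-1}=2\pi\sigma^2/\Delta$ and $D=\overline{v^2}\tau$, where the bar is the Fermi surface average.

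**Theorem.** *Let $L\to\infty$ with $L^\kappa\le m\le N_\perp^{1/8}$. Let $I$ be an interval centered at $E_F$ with $\Delta\le|I|\le\ln^{-2}N$. Let $F(t)=t^2$, or let $F$ be bounded with two bounded derivatives. Then, uniformly in $\phi$,*

$$\frac{\Delta}{|I|}\Big\langle\sum_{E_n\in I}F(i_n/i_0)\Big\rangle\longrightarrow\int\frac{dt}{\sqrt{4\pi}}\,e^{-t^2/4}F(t).\tag{2}$$

*In particular $E_3/E_c\to2$. If $V$ is replaced by a GUE matrix $W$ with $\langle|W_{kk'}|^2\rangle=\sigma^2$, then (2) holds for all $L^\kappa\le m\le N_\perp$.*

We first treat $W$, separating a disorder induced and a clean contribution as AGM did. We then show that $V$ may be exchanged for $W$.

Several ingredients are borrowed. The Lorentzian profile and Gaussian components of the eigenvectors of a diagonal plus random matrix are known [8], as are Gaussian overlaps when the random part is comparable to the band width [9]. Our route to the eigenvector distribution, by partial diagonalization and a determinant duality, is that of Ref. [10]. The resemblance of a weak potential on the Fermi shell to a random matrix was noted in Ref. [11], and matrix concentration was applied to the Anderson model in Ref. [12].

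Below, "negligible" means smaller than every power of $N$, the symbol $\lesssim$ hides constants, and $\mathcal Z$ is a standard Gaussian variable. We write $J_n=\langle n|v|n\rangle=-Li_n$ and

$$y_*=\frac1{2\tau}=\frac{\pi\sigma^2}{\Delta},\qquad s^2=L^2i_0^2=\frac{\overline{v^2}\,\sigma^2}{2y_*^2}.$$

Thus $\Delta\sim1/N$, $y_*\sim m/N$, $\sigma\sim\sqrt m/N$ and $s\sim m^{-1/2}$.

For $|E-E_F|\le\ln^{-2}N$, put $a_k=\epsilon_k+E_0\xi_k-E$ and $A={\rm diag}(a_k)$. Call the clean spectrum *regular* if the $a_k$ are bounded by a fixed constant and, for all such $E$,

$$M_j(z):=\sigma^2\sum_k\frac{v_k^j}{a_k+z}=-(c_j+i\,\overline{v^j})\,y_*+O\Big(\frac{y_*}{\sqrt{\ln N}}\Big),\quad j=0,1,2,\tag{3}$$

$$\sum_k|a_k+z|^{-1}\le N\ln^3N .\tag{4}$$

Here the $c_j$ are real constants and $\overline{v}=0$. Eq. (3) is required for $|{\rm Re}\,z|\le1/\ln N$ and $y_*/4\le{\rm Im}\,z\le4y_*$, and Eq. (4) for all ${\rm Im}\,z\ge y_*/4$. We show later that irregular spectra have negligible probability. By Cauchy's estimate, $M_j'=o(1)$ for $|{\rm Re}\,z|\le1/(2\ln N)$ and $y_*/3\le{\rm Im}\,z\le3y_*$.

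By Rouché's theorem, the self-consistent Born equation $z+M_0(z)=0$ has a root $z_0=x+iy=z_*+o(y_*)$, where $z_*=(c_0+i)y_*$. Define

$$b_k=a_k+x,\qquad p_k=\frac{\sigma^2}{b_k^2+y^2},\qquad u=\sum_kp_kv_k .\tag{5}$$

The Born equation says that $\sum p_k=1$ and $\sum p_kb_k=-x$. We call $u$ the *drift*. It depends on the clean spectrum only.

***The disorder induced contribution.*** We claim that for $H-E=A+W$, uniformly over regular spectra,

$$\Big\langle\sum_n\delta(E-E_n)\,F\Big(\frac{J_n-u}{s}\Big)\Big\rangle_W=\frac{\langle F(\mathcal Z)\rangle+o(1)}{\Delta}\tag{6}$$

for every continuous $F$ of polynomial growth, and that

$$\Big\langle\sum_n\delta(E-E_n)\sum_{n'\ne n}(E_{n'}-E)^{-2}\Big\rangle_W\lesssim\Delta^{-3}.\tag{7}$$

Split off one eigenvector, $H=E\psi\psi^\dagger+H_\perp$. The Jacobian is $\det^2(H_\perp-E)$. The rays $\psi$ have total volume $\pi^{N-1}/(N-1)!$, and the intensities $w_k=|\psi_k|^2$ are uniform on the simplex. The vector $W\psi$ must equal $-A\psi$. It has one real and $N-1$ complex Gaussian components, all independent of $W_\perp$. The left side of (6) is therefore exactly

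$$\rho[F]=\frac{\sigma^{-2(N-1)}}{\sqrt{2\pi}\,\sigma}\int_{w\ge0}\! d^Nw\;\delta\big({\textstyle\sum} w_k-1\big)\,F\,\exp\Big[-\frac{\sum w_ka_k^2}{\sigma^2}+\frac{(\sum w_ka_k)^2}{2\sigma^2}\Big]Z(w),\tag{8}$$

where $Z(w)=\langle\det^2(A_\perp+W_\perp)\rangle$ and $J_n=\sum w_kv_k$.

To evaluate $Z$ we use the following duality [13]. For Hermitian $B$ and $\zeta={\rm diag}(\zeta_1,\zeta_2)$,

$$\Big\langle\prod_{j=1,2}\det(B+W+\zeta_j)\Big\rangle_W=\big\langle\det[B\otimes1+1\otimes(iQ+\zeta)]\big\rangle_Q ,$$

where $Q$ is a $2\times2$ GUE matrix with the same variance $\sigma^2$. Cramer's rule gives $\det(A_\perp+z)=g(z)\prod(a_k+z)$ with $g(z)=\sum w_k/(a_k+z)$. Put $S(z)=z^2/2\sigma^2+\sum\ln(a_k+z)$. Diagonalizing $Q$ and shifting the contours to $z_j=x+iq_j$, we get

$$Z=\frac1{4\pi\sigma^4}\int dq_1dq_2\,(q_1-q_2)^2\prod_{j=1,2}e^{S(z_j)}g(z_j).\tag{9}$$

We have $S'(z_0)=0$ and $S''=(1+M_0')/\sigma^2=(1+o(1))/\sigma^2$. For $|q\mp y|\le y/2$, the factor $e^S$ is thus a Gaussian peak of width $\sigma$, and $g$ differs from $g(x\pm iy)$ by $O(|q\mp y|/y^2)$.

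For the remaining $q$ we use two facts. First, ${\rm Re}\,S(x+iq)$ is concave in $q^2$, with its maximum at $y^2$. Second, $|\det(A_\perp+x+iq)|$ increases with $|q|$. With $q'=(q^2+\sigma^2)^{1/2}$ and some $c>0$, they give

$$|e^Sg|(x+iq)\le\frac{\sqrt e}{\sigma}\,\big|e^{S(x+iq')}\big|\lesssim\frac1\sigma\exp\Big[{\rm Re}\,S(z_0)-c\,\frac{y^2+q^2}{\sigma^2}\Big].$$

These $q$ are negligible. Because of the factor $(q_1-q_2)^2$, the terms with $q_1,q_2$ at opposite peaks dominate. Uniformly in $w$,

$$Z=\sigma^{-2}e^{2{\rm Re}\,S(z_0)}\big[4y^2|g(z_0)|^2+o(1)\big],\qquad y|g(z_0)|\le1 .\tag{10}$$

Next let $r^2=\sum p_k^2$ and

$$(X_0,X_1,X_2)=\sum_k(w_k-p_k)\Big(\frac1r,\ \frac{b_k}{\sigma},\ \frac{v_k}{s}\Big).$$

On the simplex, the exponent in (8) equals $-\sum w_k/p_k+(y^2-x^2)/\sigma^2+X_1^2/2$. Let $\mathbb E$ denote the average over independent exponential variables $w_k$ with means $p_k$. The factor $e^{2{\rm Re}\,S(z_0)}$ in (10) cancels, leaving

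$$\rho[F]=\frac{1}{\sqrt{2\pi}\,\sigma r}\,\mathbb E\Big[\delta(X_0)\,F(X_2)\,e^{X_1^2/2}\big(4y^2|g(z_0)|^2+o(1)\big)\Big].\tag{11}$$

The covariances of the $X_j$ follow from the identities

$$\sum p_k^2v_k^j=\frac{\sigma^2}{2y^2}\Big[{\rm Re}\,M_j'-\frac{{\rm Im}\,M_j}{y}\Big],\quad\sum p_k^2b_kv_k^j=\frac{\sigma^2}{2y}{\rm Im}\,M_j',\quad\sum p_k^2b_k^2=\sigma^2-y^2r^2,$$

with $M_j$ evaluated at $z_0$. By (3), $r^2=(1+o(1))\sigma^2/2y^2$, and the covariance matrix tends to ${\rm diag}(1,\frac12,1)$.

For fixed real $t_1,t_2$, a factor $e^{t_1X_1+t_2X_2}$ changes $p_k$ into $p_k/(1-\theta_k)$, where $\theta_k=p_k(t_1b_k/\sigma+t_2v_k/s)=O(m^{-1/2})$. It also gives a normalization $\prod e^{-\theta_k}/(1-\theta_k)\to e^{t_1^2/4+t_2^2/2}$. After this change $X_0$ has mean $o(1)$ and variance $1+o(1)$, and each of its terms has variance $o(1)$. Its characteristic function is then bounded by $(1+t^2/4)^{-2}$, so the central limit theorem holds for its density. Hence

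$$\mathbb E\big[\delta(X_0)e^{t_1X_1+t_2X_2}\big]\to(2\pi)^{-1/2}e^{t_1^2/4+t_2^2/2}.\tag{12}$$

Conditioned on $X_0=0$, the variables $X_1,X_2$ thus become independent Gaussians.

The quantity $yg(z_0)$ is linear in $w$ with coefficients of modulus at most one, and its mean is $(1+M_0')/2i$. The same change of measure shows that its conditional fluctuations are $O(m^{-1/2})$. So $4y^2|g(z_0)|^2\to1$ in probability.

To pass to the limit in (11) we must control $e^{X_1^2/2}$. For any real $t$, completing the square with $h=t\sigma/2$ gives

$$\mathbb E[\delta(X_0)e^{tX_1}]=r f_h(1)\exp\Big\{\frac{2h^2}{\sigma^2}-2{\rm Re}\,[S(z_0-h)-S(z_0)]\Big\}.$$

Here $f_h$ is the density of $\sum w_k$ when the means are $\sigma^2/((b_k-h)^2+y^2)$. There are two cases.

- For $|h|\le1/(4\ln N)$, the estimate of $S''$ makes the exponent $(1+o(1))h^2/\sigma^2$. The bound on the characteristic function gives $rf_h\lesssim1$.
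- For larger $|h|$, the exponent is at most $(h^2+2hx)/\sigma^2+2|h|\sum|b_k-h+iy|^{-1}$. By (4) this is again $(1+o(1))h^2/\sigma^2$. A single term of the sum gives $f_h\lesssim(1+h^2)/\sigma^2=e^{o(h^2/\sigma^2)}$.

Thus $\mathbb E[\delta(X_0)e^{tX_1}]\lesssim e^{0.3t^2}$ for all $t$. Integration against $e^{-t^2/3}$ shows that $\mathbb E[\delta(X_0)e^{3X_1^2/4}]$ is bounded. Together with (12) and Hölder's inequality, this gives uniform integrability in (11). The limiting mean of $e^{X_1^2/2}$ is $\sqrt2$. The total prefactor is therefore $\sqrt2/(2\pi\sigma r)\simeq y/\pi\sigma^2\simeq1/\Delta$, which proves (6).

For (7), note that the other levels are the eigenvalues of $H_\perp$, and that

$$|\det(H_\perp-E+i\Delta)|^2\ge{\det}^2(H_\perp-E)\;\Delta^2\sum_{n'}(E_{n'}-E)^{-2}.$$

Apply the duality with $\zeta=i\Delta\,{\rm diag}(1,-1)$ and shift $Q$. This only inserts into (9) the factor $e^{-\Delta^2/\sigma^2}\sinh(t)/t$, with $t=\pi(q_1-q_2)/y_*$. It is bounded on the peaks and harmless in the Gaussian tails. The average of the left side is thus $\lesssim\sigma^{-2}e^{2{\rm Re}\,S(z_0)}$, and (7) follows as (11) did.

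***The clean contribution.*** The averaged densities $\nu_j(e)=\langle\sum_kv_k^j\,\delta(e-E-a_k)\rangle$ are lattice sums of functions that are smooth on the scale $E_0\gg1/L$. Poisson summation turns them into momentum integrals with negligible error. Consequently:

- $\nu_1$ is negligible, because $v$ is odd;
- $\nu_0/N$ and $\nu_2/N$ are smooth near $E_F$, where $\nu_j\simeq\overline{v^j}/\Delta$;
- $\nu_0\lesssim N\ln N$ everywhere, van Hove points included.

The mean of $M_j$ therefore satisfies (3) with error $O(y_*/\ln N)$, and the mean of the sum in (4) is $\lesssim N\ln^2N$. Both are sums of independent terms, of sizes $\lesssim y_*/m$ and $\lesssim N/m$. Bernstein's inequality bounds their deviations by $y_*m^{-1/3}$ and $N\ln^2N$, except with negligible probability. A union bound over a polynomially fine grid of $z-E$ then proves regularity.

The drift is $u=-{\rm Im}\,M_1(z_0)/y$. Let $u_*=\sum p_k^*v_k$ be the same expression with $z_0$ replaced by the deterministic $z_*$. It has negligible mean and is a sum of independent terms of size $O(1/m)\ll s$. Moreover,

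$$\sum_k\langle(p_k^*v_k)^2\rangle\simeq\frac{\sigma^4\,\overline{v^2}}{\Delta}\int\frac{db}{(b^2+y_*^2)^2}=s^2,\qquad\sum_k\langle p_k^*v_k\rangle^2\lesssim\frac{\sigma^2}{y_*E_0}=o(s^2).\tag{13}$$

The last step uses $y_*\lesssim1/L\ll E_0$. So $u_*/s$ tends to a standard Gaussian, and its second moment tends to one.

For regular spectra, Cauchy's formula bounds $|u-u_*|$ by $o(1)$ times the average of $|M_1|/y_*$ over the circle $|z-z_*|=y_*/2$. That average has mean square $O(s^2)$. Hence $u$ has the same limit as $u_*$.

Now write $J_n/s=u/s+(J_n-u)/s$ and average (6) over the clean spectrum. For bounded Lipschitz $F$, the error in (6) is uniform over translates of $F$. For $F=t^2$ it is $o(1+u^2/s^2)$. We obtain a sum of two independent standard Gaussians, and integration over $E\in I$ gives (2) for GUE disorder. Irregular spectra contribute negligibly, since there are $N$ levels and $|F|\lesssim m$.

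***The on-site potential.*** Write $E_0\xi_k=E_0'\xi_k'+\sigma\xi_k''$ with independent $\xi',\xi''$ and $E_0'\simeq E_0$. From now on $A$ contains only $E_0'\xi'$, and we put $U_1=V+\sigma\,{\rm diag}(\xi'')$. Denoting momenta by $1,\dots,4$, momentum conservation gives

$$\langle(U_1)_{12}(U_1)_{34}\rangle=\langle W_{12}W_{34}\rangle+\sigma^2\,1_{\mathcal P},$$

where $\mathcal P$ is the set of parallelograms $k^{(1)}+k^{(3)}=k^{(2)}+k^{(4)}$ with $k^{(1)}\ne k^{(2)},k^{(4)}$. For $U=\sqrt t\,U_1+\sqrt{1-t}\,W$ and a smooth function $\Psi$ of $H-E=A+U$, Gaussian integration by parts yields

$$\frac{d}{dt}\langle\Psi\rangle=\frac{\sigma^2}{2}\sum_{\mathcal P}\langle\partial_{12}\partial_{34}\Psi\rangle,\qquad\partial_{12}=\frac{\partial}{\partial H_{12}} .\tag{14}$$

To bound the right side, put $\Lambda=y_*\ln^6N$, $G_0=(A-i\Lambda)^{-1}$ and $R=|G_0|$. A centered Gaussian Hermitian matrix $B$ satisfies [14]

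$${\rm Prob}(\|B\|\ge\theta)\le2N\exp\big(-\theta^2/2\|\langle B^2\rangle\|\big).$$

Since $\langle URU\rangle=\sigma^2{\rm tr}R$, the choice $B=R^{1/2}UR^{1/2}$ has $\|\langle B^2\rangle\|\lesssim\ln^{-3}N$ by (4). We may therefore assume that $A$ is regular, $\|B\|\le\frac12$ and $|U_{12}|\le\sigma\ln N$. The exceptional event is negligible, and on it all derivatives below are polynomially bounded.

Then $G_\Lambda=(A+U-i\Lambda)^{-1}=R^{1/2}CR^{1/2}$ with $\|C\|\le2$. Each column of $R^{1/2}U$ has squared norm at most $\sigma^2\ln^2N\,{\rm tr}R\le\Lambda$. From

$$G_\Lambda=G_0-G_\Lambda UG_0=G_0-G_0UG_0+G_0UG_\Lambda UG_0$$

we read off two bounds. The $k$th column (and likewise row) of $G_\Lambda$ has norm $\lesssim R_k$, and its off-diagonal elements are $\lesssim\Lambda R_1R_2$.

For $|z|\le\Lambda$, let $G=(A+U-z)^{-1}$. Then $G=G_\Lambda[1+(z-i\Lambda)G]$, and the bracket has norm $\lesssim\Lambda/|{\rm Im}\,z|$. Iterating once, we find for $O=1$ or $v$

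$$|(GOG)_{12}|\lesssim\frac{\Lambda^2R_1R_2}{|{\rm Im}\,z|^2},\qquad|G_{12}|\lesssim\frac{\Lambda^2R_1R_2}{|{\rm Im}\,z|}\quad(k^{(1)}\ne k^{(2)}).\tag{15}$$

Set $\eta=\Delta m^{-2/3}$. Let $h$ be a smooth bump function on the scale $\eta$, with $0\le h\le1$, $h(0)=1$ and support $[-\eta,\eta]$. Define $T_j={\rm tr}[h(H-E)v^j]$ for $j=0,1$.

The Helffer–Sjöstrand formula [15] expresses $T_j$ as an integral of ${\rm tr}(Gv^j)$ over $|z|\lesssim\eta$, with a weight $\lesssim|{\rm Im}\,z|^3/\eta^4$. The derivatives of ${\rm tr}\,GO$ are $-(GOG)_{21}$ and $G_{23}(GOG)_{41}+G_{41}(GOG)_{23}$. On $\mathcal P$, only off-diagonal elements of $G$ occur in them. By (15), both $\partial_{12}T_j\,\partial_{34}T_{j'}$ and $\partial_{12}\partial_{34}T_j$ are $\lesssim\Lambda^4\eta^{-2}R_1R_2R_3R_4$.

The $R_k$ are independent, with $\langle R_k\rangle\lesssim E_0^{-1}\ln N$ and $\sum\langle R_k\rangle\lesssim N\ln^2N$. Three corners of a parallelogram fix the fourth, so

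$$\sum_{\mathcal P}\langle R_1R_2R_3R_4\rangle\lesssim N^3E_0^{-1}\ln^7N .$$

Terms with coinciding opposite corners obey the same bound, because each coincidence removes a summation and costs a factor $R_k\lesssim N$.

Let $\Psi$ be a function of $T_0,T_1$ whose first two derivatives are $O(m)$. By (14), its averages in the two models differ by

$$\lesssim\sigma^2m\,\frac{\Lambda^4}{\eta^2}\,\frac{N^3\ln^7N}{E_0}\ \lesssim\ \frac\eta\Delta\cdot\frac{m^8\ln^{31}N}{N_\perp L^\kappa}=o\Big(\frac\eta\Delta\Big).\tag{16}$$

This is where $m\le N_\perp^{1/8}$ is needed.

Choose $\Psi=\chi(T_0)F(T_1/sT_0)$, where $\chi$ is a smooth step from $0$ at $\frac14$ to $1$ at $\frac34$. Since $|T_1|\le2T_0$, its derivatives are $O(m)$. Let $n_\eta$ be the number of levels within $\eta$ of $E$. If $n_\eta\le1$, then

$$\Psi=\sum_n\chi(h(E_n-E))\,F(J_n/s).\tag{17}$$

Otherwise the two sides differ by $O(mn_\eta)$.

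To bound this error, take a second bump $h_1$ that equals one on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. Take a smooth $\chi_1$ with $0\le\chi_1(T)\le T$, equal to $0$ for $T\le1$ and to $T$ for $T\ge2$. Then

$$n_\eta\,1_{n_\eta\ge2}\le\chi_1({\rm tr}\,h_1)\le n_{2\eta}(n_{2\eta}-1).$$

For GUE disorder, (7) gives $\langle m\chi_1\rangle\lesssim m(\eta/\Delta)^3=o(\eta/\Delta)$. Eq. (16), applied to $m\chi_1({\rm tr}\,h_1)$, carries this bound over to $V$.

The right side of (17) thus has the same average in both models, up to $o(\eta/\Delta)$ and uniformly in $E$. Adding a constant if necessary, we may assume $F\ge0$. Integrating over $E$ in $I$, shortened or lengthened by $\eta\ll|I|$ at each end, bounds the sum in (2) from below and from above. This completes the proof. ∎

We now return to the scales $E_1,\dots,E_5$, at arbitrary $L/l$ and for the geometry of AGM, a two-dimensional cylinder of height and circumference $L$. *The rest of this Letter is not rigorous.* It assumes the zero-mode approximation, that is $V\to W$, for all $m\gg1$. Like Ref. [2], it also assumes that size averaging removes terms oscillating with $p_FL$.

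$E_3$: By (6), the current is a Gaussian of variance $i_0^2$ plus the drift current $i_{\rm dr}=-u/L$. By (5), $i_{\rm dr}=\Delta\,\partial_\phi\bar N$, where $\bar N$ is the disorder averaged number of levels below $E_F$. Poisson summation gives its flux dependent part as

$$\bar N=\frac1\Delta\sum_{\mathbf n\in\mathbb Z^2\setminus0}\frac{v_F}{Lr_{\mathbf n}}\,{\rm J}_1(p_FLr_{\mathbf n})\,e^{-Lr_{\mathbf n}/2l}\,e^{in_x\phi},\qquad r_{\mathbf n}=\sqrt{n_x^2+4n_y^2},$$

with ${\rm J}_1$ a Bessel function. This is the source of AGM's $K'$.

In $\langle i_{\rm dr}^2\rangle$, the flux average forces equal $|n_x|$. The size average forces equal $|n_y|$ and replaces ${\rm J}_1^2(t)$ by $1/\pi t$. With $i_0^2=v_F^2l/p_FL^4$, we obtain $\langle i_{\rm dr}^2\rangle=i_0^2f(L/l)$ and

$$E_3=[1+f(L/l)]\,E_c,\qquad f(t)=\frac t\pi\sum_{\mathbf n\ne0}(2-\delta_{n_y,0})\,\frac{n_x^2}{r_{\mathbf n}^3}\,e^{-tr_{\mathbf n}} .\tag{18}$$

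For $t\to0$ the sum becomes an integral and $f\to1$, in agreement with the theorem. For $t\gg1$, $f\simeq(2t/\pi)e^{-t}$, and the diffusive result is recovered.

$E_1$: The flux dependent part of the average energy is $\frac\Delta2\langle\delta N^2\rangle$ [16]. Write $\bar N=\sum_jA_j\cos j\phi$. The clean part then contributes $-\Delta\sum_jj^2\langle A_j^2\rangle=-2\langle i_{\rm dr}^2\rangle/\Delta$ to the curvature at $\phi=0$.

The disorder induced part is the same as in a diffusive ring, where it was treated nonperturbatively in Ref. [17]. Its coefficient can be found as follows. Up to a constant, $\langle\delta N^2\rangle=\langle e_n^2\rangle/\Delta^2$, where $e_n$ is the displacement of level $n$ from its mean position. By the Kubo formula, the off-diagonal current matrix elements have variance $i_0^2$. A small flux therefore shifts $e_n$ on average by $\phi^2i_0^2$ times the force on level $n$ in Dyson's Coulomb gas. Equipartition in the orthogonal ensemble gives $\langle e_n\times{\rm force}\rangle=-1$. So $\langle e_n^2\rangle$ changes by $-2\phi^2i_0^2$, which contributes $-2i_0^2/\Delta$ to the curvature. Adding the two parts gives

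$$E_1=[1+f(L/l)]\,E_c=E_3,\tag{19}$$

with no adjustable broadening.

$E_2$, $E_4$, $E_5$: The drift is exponentially damped for winding numbers beyond $l/L$, so it leaves the high harmonics unchanged. We add nothing to the conclusions of AGM for these three scales.

The factor two is consistent with the numerical results of Ref. [5]. The drift varies on the flux scale $L/l$, so it changes the curvature of an individual level only by $i_0l/L\sim E_c/\sqrt m$. Level curvatures and level currents, which are equivalent measures of conductance in a diffusive ring, should therefore differ by a factor two in a ballistic one.

In summary, the Thouless energy measured by single level currents in a ballistic ring is $2D/L^2$, and the currents are Gaussian. The doubling occurs because the eigenfunction intensities and the Poissonian clean levels each contribute the same variance, $\sum_kp_k^2v_k^2$. For the ensemble (1) we have proved this when $L^\kappa\le m\le N_\perp^{1/8}$, and up to $m=N_\perp$ for GUE disorder. A proof for an on-site potential at larger $m$, or without the independent shifts, remains open.

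---

[1] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[2] A. Altland, Y. Gefen and G. Montambaux, Phys. Rev. Lett. **76**, 1130 (1996); cond-mat/9511082.

[3] M. Wilkinson, J. Phys. A **21**, 4021 (1988); E. Akkermans and G. Montambaux, Phys. Rev. Lett. **68**, 642 (1992); B. D. Simons and B. L. Altshuler, Phys. Rev. B **48**, 5422 (1993).

[4] A. Altland and Y. Gefen, Phys. Rev. Lett. **71**, 3339 (1993).

[5] D. Braun, E. Hofstetter, G. Montambaux and A. MacKinnon, cond-mat/9611059.

[6] F. Yang and J. Yin, arXiv:2612.36895 (for $d\ge3$ and $L^{-1/2+\varepsilon}\le\lambda\le L^{-\varepsilon}$).

[7] M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977).

[8] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); K. Truong and A. Ossipov, arXiv:1609.03467; L. Benigni, arXiv:1711.07103.

[9] G. Cipolloni, L. Erdős, J. Henheik and O. Kolupaiev, arXiv:2301.05181.

[10] M. Osman, arXiv:2609.11630, and references therein.

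[11] G. Poirot, cond-mat/9702111; J. Bellissard, J. Magnen and V. Rivasseau, cond-mat/0210524.

[12] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[13] E. Brézin and S. Hikami, Commun. Math. Phys. **283**, 507 (2008); P. Desrosiers, Nucl. Phys. B **817**, 224 (2009).

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 4.1.

[15] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[16] B. L. Altshuler, Y. Gefen and Y. Imry, Phys. Rev. Lett. **66**, 88 (1991).

[17] A. Altland, S. Iida, A. Müller-Groeling and H. A. Weidenmüller, Ann. Phys. (N.Y.) **219**, 148 (1992); see also K. B. Efetov and S. Iida, Phys. Rev. B **47**, 15794 (1993).
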